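\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Optimal regularity]{Optimal regularity of solutions of cohomology equations on diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regularity of the solutions of
$\varphi_{f(x)}=\eta_x\circ\varphi_x$, where $f$ is an Anosov diffeomorphism of $M$, not necessarily transitive, and the $\eta_x$ are diffeomorphisms of a closed manifold $N$. The solution is only assumed to be a continuous family of homeomorphisms, equal to the identity at one point.

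If $\eta\in C^s(M,\Diff^r(N))$ with $r>1$, then every $\varphi_x$ is $C^r$ up to one logarithmic factor, and $\varphi\in C^a(M,\Diff^b(N))$ whenever
\[
0<a\le s,\qquad 1\le b\le r-a/\min(s,1),\qquad a\ne 2,3,\dots
\]
Smooth data have smooth solutions and analytic data have analytic solutions. The results on the individual maps $\varphi_x$ also hold over accessible partially hyperbolic diffeomorphisms. Neither the logarithm nor the upper bounds on $a$ and $b$ can be improved. In particular the solution need not take values in $\Diff^r(N)$, contrary to several statements in the literature.
\end{abstract}

\keywords{Cohomology equations, Liv\v{s}ic theory, diffeomorphism groups, loss of regularity, analytic regularity}
\maketitle

\section{Introduction}

Let $M$ and $N$ be closed connected manifolds of positive dimension, and let $f$ be a $C^\infty$ diffeomorphism of $M$. We study the cohomology equation
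\begin{equation}\label{coh}
\varphi_{f(x)}=\eta_x\circ\varphi_x ,
\end{equation}
in which the data $\eta_x$ are diffeomorphisms of $N$. Composing a solution on the right with a fixed map gives another solution. We may therefore normalize by $\varphi_p=\Id$ at a point $p\in M$.

For transitive Anosov $f$, the existence problem goes back to Liv\v{s}ic \cite{Liv72}. For diffeomorphism groups it was treated near the identity in \cite{NT95,LW10} and globally in \cite{KP,AKL}. Here we take a continuous solution as given and ask how smooth it is.

The regularity results of \cite{NT96,LW10,BK} lose a fixed number of derivatives along $N$. Sadovskaya \cite{S22,S26} made the loss arbitrarily small under a bunching hypothesis, for pairs of cocycles and, in \cite{S22}, over partially hyperbolic maps. The main theorem of de la Llave and Windsor \cite[Theorem 6]{LW11} asserts that there is no loss at all. It states that if $f$ is transitive Anosov, $\eta\in C^{k+\alpha}(M,\Diff^r(N))$, and $\varphi\in C^{k+\alpha}(M,\Diff^1(N))$ is a solution which is $C^r$ at a periodic point, then $\varphi\in C^{k+\alpha}(M,\Diff^r(N))$.

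Our goal is to remove the auxiliary hypotheses of that theorem and to find the best conclusion. We assume neither differentiability nor H\"older continuity of $\varphi$, and neither transitivity nor bunching. The results are as follows.
\begin{itemize}
\item If $\eta$ is H\"older into $\Diff^r(N)$, with $r=m+\beta>1$, $m$ an integer and $0<\beta\le1$, then $D^m\varphi_x$ has modulus of continuity $\delta^\beta\log(1/\delta)$. For $m\ge2$ we treat any Dini modulus. This holds over every accessible partially hyperbolic $f$ (Theorem~\ref{fibre}).
\item Over Anosov $f$, the solution belongs to $C^a(M,\Diff^b(N))$ in the range given in the abstract, endpoints included (Theorem~\ref{mixed}).
\item Analytic data have analytic solutions (Theorem~\ref{analytic}).
\item The logarithm, the Dini condition and the range of exponents are sharp over every Anosov diffeomorphism (Theorem~\ref{sharp}).
\end{itemize}

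For finite $r$ our conclusion is weaker than the one stated in \cite{LW11}, and it has to be. For every $N$ and every real $r\ge1$, Theorem~\ref{counter} gives $\eta\in C^\infty(M,\Diff^r(N))$ whose solution is smooth into $C^b$ for all $b<r$, but has values that are not $C^r$. Thus \cite[Theorem 6]{LW11} fails for all $k$, $\alpha$ and all integers $r\ge2$. The regularity asserted for the solution in \cite[Theorem A]{KP} and \cite[Theorem 1.1]{AKL} fails as well. (We use the numbering of the arXiv versions.) The examples do not contradict the existence of continuous solutions, and our proofs use none of these three statements.

We leave two borderline cases undecided: integers $a\ge2$ on the boundary of the range, and $m=1$ with a Dini modulus that is not H\"older.

\subsection{Sketch of the arguments}

\subsubsection{Gaining derivatives}
A continuous solution makes the iterates of $\eta$ equicontinuous. We show that their derivatives then grow subexponentially; the importance of this property was shown in \cite{KP}. Holonomy and interpolation estimates, like those of \cite{BK,S22}, give the first derivative of $\varphi_x$. From there we follow the idea of \cite{LW11}: the point of $N$ is regarded as a parameter, and the derivatives with respect to it solve equations that reduce to commutative ones.

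\subsubsection{The origin of the loss}
The equation for the last derivative contains $(D^m\eta_x)\circ\varphi_x$. Its regularity in $x$ is limited by the modulus of continuity $\omega$ of $D^m\eta_x$ \emph{along $N$}, however smoothly $\eta_x$ depends on $x$. This is where the last step of the induction in \cite{LW11} breaks down. Summing along a stable leaf produces $\sum_n\omega(\min(\lambda^n,\delta))$ in place of $\omega(\delta)$.

To see that this sum really occurs, we accumulate commutators of a rough diffeomorphism with small translations along the past of a homoclinic orbit. We undo them in reverse order along its future. The cocycle remains a coboundary, and at the homoclinic point the solution is the product of all the commutators.

\section{Estimates for linear cohomology equations}

\subsection{Conventions on regularity}

We embed $N$ in some $\R^\nu$. For real $r\ge0$, $C^r$ is the usual space of maps $N\to\R^\nu$. A \emph{modulus} is a continuous, increasing, concave function $\omega$ with $\omega(0)=0$. The space $C^{m,\omega}$ consists of the $C^m$ maps whose $m$-th derivatives have modulus of continuity $O(\omega)$. For $0<\delta\le1$ put
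\[
\omega^*(\delta)=\int_0^1\omega(\min(t,\delta))\,\frac{dt}{t}
=\omega(\delta)\log\frac1\delta+\int_0^\delta\omega(t)\,\frac{dt}{t}.
\]
We call $\omega$ \emph{Dini} if $\omega^*$ is finite. We have $\omega\le\omega^*$. For fixed $0<\mu<1$, comparison with the integral gives
\begin{equation}\label{sum}
\sum_{n\ge1}\omega(\min(\mu^n,\delta))\asymp\omega^*(\delta),\qquad 0<\delta\le\mu .
\end{equation}

Let $s=k+\alpha$ with $k\ge0$ an integer and $0<\alpha\le1$. For a Banach space $\mathcal B$, we denote by $C^s(M,\mathcal B)$ the space of $C^k$ maps whose $k$-th derivative is $\alpha$-H\"older. So integer exponents \emph{in the base} refer to Lipschitz classes. The elements of $C^s(M,C^r)$ whose values are diffeomorphisms form $C^s(M,\Diff^r(N))$.

Throughout, $f$ is partially hyperbolic and accessible, and its center bundle may be trivial. Thus $f$ preserves continuous foliations $W^s$, $W^u$ with uniformly smooth leaves. They are contracted by $f$ and $f^{-1}$ respectively, by a factor $\lambda<1$, and any two points are joined by a finite chain of leaves. Every Anosov diffeomorphism of $M$ is accessible, by local product structure and connectedness.

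A \emph{leg} is a pair of points in the same stable or unstable leaf, at leaf distance at most $1$. Every point is joined to $p$ by a bounded number of legs. Indeed, the sets $M_k$ of points joined to $p$ by $k$ legs are compact and cover $M$, so one of them has interior. By accessibility and continuity of the foliations, every point is then interior to some $M_k$, and $M$ is compact.

For a vector valued function $g$ on $M$, let $\Omega_g(t)$ be the supremum of $|g(x)-g(x')|$ over legs of length at most $t$. Set
\[
\|g\|_*=\sup|g|+\sum_{n\ge0}\Omega_g(\lambda^n),\qquad
\|g\|_a=\sup|g|+\sup_{0<t\le1}\frac{\Omega_g(t)}{t^{a}}\quad(0<a\le1).
\]
Both norms are submultiplicative. By \eqref{sum}, for small $\delta$,
\begin{equation}\label{star}
\sup|g|\le\omega(\delta)\ \text{ and }\ \Omega_g(t)\le\omega(t^\alpha)\text{ for all }t
\quad\Longrightarrow\quad \|g\|_*\le C\omega^*(\delta).
\end{equation}
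If $f$ is Anosov, $\|\cdot\|_a$ is equivalent to the norm of $C^a(M)$, and we use the same symbol for that norm when $a>1$. We call $a$ \emph{admissible} if $0<a\le1$, or if $f$ is Anosov and $a>1$ is not an integer.

For $a>1$ we need two standard facts. The derivatives of any positive order of $f^n$ along $W^s$, and of $f^{-n}$ along $W^u$, decay exponentially \cite{LMM}. Also, Journ\'e's theorem \cite{J} says that for non-integer $a>1$, a function which is uniformly $C^a$ along two transverse continuous foliations with uniformly smooth leaves is $C^a$. By the closed graph theorem its norm is controlled by the leafwise norms.

\subsection{The commutative equation}

We use the classical estimates of \cite{Liv72,LMM,J} in the following form.

\begin{proposition}\label{comm}
If $\xi$ is continuous and $\xi\circ f-\xi=g$, then
\[
\sup|\xi|\le|\xi(p)|+C\|g\|_*,\qquad
\|\xi\|_a\le C_a\bigl(|\xi(p)|+\|g\|_a\bigr)
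\]
for every admissible $a$.
\end{proposition}

\begin{proof}
On a stable leaf, uniform continuity of $\xi$ gives
\[
\xi(x')-\xi(x)=\sum_{n\ge0}\bigl(g(f^nx)-g(f^nx')\bigr),
\]
and there is a similar formula with negative iterates on unstable leaves. Hence $\Omega_\xi(t)\le\sum_{n\ge0}\Omega_g(\lambda^nt)$. Also $\sup|\xi|\le|\xi(p)|+C\Omega_\xi(1)$. This proves the first estimate, and the second for $a\le1$. For $a>1$ the two series converge in $C^a$ on unit discs of the leaves, and Journ\'e's theorem applies.
\end{proof}

\subsection{Equations twisted by bundle maps}

Let $Q$ be a continuous function on $M$ whose values are injective linear maps into $\R^\nu$. Put
\begin{equation}\label{PA}
P=(Q^TQ)^{-1}Q^T,\qquad A=(Q\circ f)P .
\end{equation}
Then $PQ=I$, $Q\circ f=AQ$ and $(P\circ f)A=P$. Since $P$ is a smooth function of $Q$, it is as regular as $Q$. The bounds in the next proposition depend only on $f$, $a$, $\sup|Q|$, $\sup|P|$ and the norms that are assumed finite.

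\begin{proposition}\label{twist}
Let $a$ be admissible.
\begin{enumerate}
\item If $a\le1$ and $\|A\|_a<\infty$, then $\|Q\|_a\le C$.
\item If $\|Q\|_a<\infty$, $w$ is continuous and $w\circ f=Aw+g$, then
\[
\sup|w|\le C\bigl(|w(p)|+\|g\|_*\bigr),\qquad
\|w\|_a\le C\bigl(|w(p)|+\|g\|_a\bigr).
\]
\item Let $a>1$. Suppose that $Q$ and $w$ are $C^{a-1}$, that $w$ is Lipschitz, and that $w(fx)=G(x,w(x))$, where $G$ is jointly $C^a$ and $\partial_wG(x,w(x))=A(x)$. Then $\|w\|_a\le C$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $x,x'$ be a leg of length $t$. We have
\[
P(fx')Q(fx)-P(x')Q(x)=P(fx')\bigl(A(x)-A(x')\bigr)Q(x).
\]
Sum this along the orbit, in the direction in which the leg contracts. Since $P(f^nx')Q(f^nx)\to I$ in that direction, we get $P(x')Q(x)=I+O(t^a)$. Therefore
\[
Q(fx)-Q(fx')=\bigl(A(x)-A(x')\bigr)Q(x)+Q(fx')\bigl(P(x')Q(x)-I\bigr)=O(t^a).
\]

(2) The function $\xi=Pw$ satisfies
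\begin{equation}\label{reduce}
\xi\circ f-\xi=(P\circ f)g,\qquad w\circ f=(Q\circ f)\xi+g ,
\end{equation}
so the estimates follow from Proposition~\ref{comm}.

(3) The one-form $\kappa=\partial_xG(x,w(x))$ is $C^{a-1}$. On each stable leaf, $dw$ exists almost everywhere and is bounded. The form $\zeta=P\,dw$ satisfies
\[
f^*dw=(Q\circ f)\zeta+\kappa,\qquad f^*\zeta-\zeta=(P\circ f)\kappa .
\]
As $(f^n)^*\zeta\to0$, we get $\zeta=-\sum_{n\ge0}(f^n)^*\bigl((P\circ f)\kappa\bigr)$ almost everywhere on the leaf. This series converges in $C^{a-1}$ on unit discs. Hence $w\circ f$, and so $w$, is uniformly $C^a$ along $W^s$. On unstable leaves we use $\zeta=\sum_{n\ge1}(f^{-n})^*\bigl((P\circ f)\kappa\bigr)$ instead. Journ\'e's theorem finishes the proof.
\end{proof}

\section{Regularity for cohomology equations on diffeomorphism groups}

By a \emph{solution} we now mean a continuous map $\varphi:M\to\Homeo(N)$, for the uniform topology, which satisfies \eqref{coh} and $\varphi_p=\Id$. The point $p$ is arbitrary. There is at most one solution: if $\varphi'$ is another, then $\varphi_x^{-1}\circ\varphi'_x$ is continuous and $f$-invariant, hence constant on leaves, hence constant.

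We extend $\eta_x$ to a compactly supported map $E_x:\R^\nu\to\R^\nu$ by multiplying $\eta_x\circ\pi$ by a fixed cutoff equal to $1$ near $N$. Here $\pi$ is the nearest point projection to $N$. The extension has the same regularity as $\eta$.

\subsection{Regularity along the fibers}

\begin{theorem}\label{fibre}
Let $f$ be Anosov or, more generally, partially hyperbolic and accessible. Let $m\ge1$ be an integer, $0<\alpha\le1$, and $\omega$ a Dini modulus. If $m=1$, assume that $\omega(t)=t^\beta$ with $0<\beta\le1$. Let $\eta\in C^\alpha(M,\Diff^m(N))$ be bounded in $C^{m,\omega}$.

Then any solution $\varphi$ is a continuous map from $M$ to $\Diff^m(N)$ and is bounded in $C^{m,\omega^*}$.
\end{theorem}

If $\eta\in C^\alpha(M,\Diff^{m+\beta}(N))$, we can take $\omega(t)=t^\beta$. Then $\omega^*(\delta)=\delta^\beta(\log(1/\delta)+1/\beta)$.

\begin{proof}
Put $\beta=1$ if $m\ge2$. In all cases the derivatives of $\eta_x^{\pm1}$ are uniformly bounded and uniformly $\beta$-H\"older, and $\eta_x^{\pm1}$ is $\alpha$-H\"older in $x$ for the uniform distance. The iterates of the cocycle are
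\[
\eta^n_x=\varphi_{f^nx}\circ\varphi_x^{-1},\qquad x\in M,\ n\in\mathbb Z,
\]
and they form an equicontinuous family.

\emph{Step 1: subexponential growth.} Let $L_n=\sup_{x,y}\|D\eta^n_x(y)\|$. We claim that $L_n\le C_\eps e^{\eps|n|}$ for every $\eps>0$. We adapt the classical proof that linear instability implies instability (see \cite[\S5.1]{H}). By symmetry we consider only $n\ge0$.

The sequence $L_n$ is submultiplicative. Suppose that $\kappa=\lim\frac1n\log L_n=\inf\frac1n\log L_n$ is positive, and choose
\[
0<\kappa_-<\kappa<\kappa_+<(1+\beta)\kappa_- .
\]
Given $n_0$, take $x$ and $0\ne v_0\in T_yN$ such that the vectors $v_j=D\eta^j_x(y)v_0$ satisfy $|v_{n_0}|\ge e^{\kappa n_0}|v_0|$. Let $n$ maximize $e^{-\kappa_-j}|v_j|$ over $0\le j\le n_0$. Rescale so that $|v_n|=\delta$. Then
\[
|v_j|\le\delta e^{-\kappa_-(n-j)}\quad(0\le j\le n),\qquad
|v_0|\le\delta e^{-(\kappa-\kappa_-)n_0}.
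\]
The points $z_j=\exp v_j$ satisfy $d(\eta_{f^jx}z_j,z_{j+1})\le C|v_j|^{1+\beta}$. Since $L_j\le Ce^{\kappa_+j}$, we obtain
\[
d(\eta^n_xz_0,z_n)\le C\sum_{j<n}L_{n-1-j}|v_j|^{1+\beta}\le C'\delta^{1+\beta},
\]
with $C'$ independent of $n_0$ and $\delta$. Fix $\delta$ below the injectivity radius with $C'\delta^\beta<1/2$. Then $d(\eta^n_xz_0,\eta^n_xy)\ge\delta/2$, whereas $d(z_0,y)\to0$ as $n_0\to\infty$. This contradicts equicontinuity.

\emph{Step 2: the first derivative.} By the chain rule, the $\beta$-H\"older seminorm of $D\eta_x^n$ is at most $C\sum_{j<n}L_{n-1-j}L_j^{1+\beta}$ for $n>0$. So it grows subexponentially, and the same is true for $n<0$. For a stable leg $x,x'$ of length $t$, put
\[
H_n=(\eta^n_{x'})^{-1}\circ\eta^n_x
=\varphi_{x'}\circ\varphi_{f^nx'}^{-1}\circ\varphi_{f^nx}\circ\varphi_x^{-1}.
\]
These maps converge uniformly to $H=\varphi_{x'}\circ\varphi_x^{-1}$, and their $C^{1+\beta}$ norms grow subexponentially (for $\beta=1$ we mean the Lipschitz norm of the derivative). Writing $H_n=(\eta_{x'}^{n+1})^{-1}\circ\eta_{f^nx'}\circ\eta^n_x$, we see that
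\[
\|H_{n+1}-H_n\|_{C^0}\le CL_{-n-1}\lambda^{\alpha n}t^\alpha .
\]
By interpolation, $\sum_n\|H_{n+1}-H_n\|_{C^{1+\beta/2}}\le C$. Since $H_0=\Id$, it follows that
\begin{equation}\label{holder}
\|H\|_{C^{1+\beta/2}}\le C,\qquad \|\varphi_{x'}-\varphi_x\|_{C^0}\le Ct^\alpha .
\end{equation}
The same holds on unstable legs. Each $\varphi_x^{\pm1}$ is a composition of a bounded number of maps $H$, so it is bounded in $C^{1+\beta/2}$. Interpolating again, $\varphi$ is continuous into $\Diff^1(N)$.

\emph{Step 3: higher derivatives.} Let $y$ range over a ball with compact closure in a chart of $N$. All estimates will be uniform in $y$. Write
\[
u(x,y)=\varphi_x(y)\in\R^\nu,\qquad Q=D_yu,\qquad A=DE_x(u).
\]
Then $Q\circ f=AQ$, and $A$ vanishes on the orthogonal complement of the range of $Q$. So $A$ is given by \eqref{PA}. By \eqref{holder} we have $\|A\|_{\alpha\beta}\le C$, and Proposition~\ref{twist}(1) gives $\|Q\|_{\alpha\beta}\le C$. Whenever $w_j=D_y^ju$ exists, with $j\le m$, it satisfies
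\begin{equation}\label{faa}
w_j\circ f=Aw_j+R_j .
\end{equation}
Here $R_1=0$, and $R_j$ is a sum of terms $D^iE_x(u)[w_{j_1},\dots,w_{j_i}]$ with $2\le i\le j$, all $j_l\ge1$, and $j_1+\dots+j_i=j$. The function $D^iE_x(u)$ is bounded in $\|\cdot\|_\alpha$ for $i<m$. For $i=m$ it has $\Omega(t)\le C\omega(t^\alpha)$.

Let $1\le j<m$. Suppose that $w_1,\dots,w_j$ exist, are continuous in $(x,y)$, and are bounded in $\|\cdot\|_\alpha$. This holds for $j=1$. Denote by $\nabla_h$ the difference quotient in $y$ with step $h$ in a coordinate direction $e$. Then
\[
(\nabla_hw_j)\circ f=A\,\nabla_hw_j+g_h,\qquad
g_h=(\nabla_hA)\,w_j(\cdot,y+he)+\nabla_hR_j .
\]
The $y$-derivatives of $A$ and $R_j$ involve only $w_1,\dots,w_j$ and $D^iE_x(u)$ with $i\le m$. Hence $g_h$ converges uniformly as $h\to0$, and $\Omega_{g_h}(t)\le C\omega(t^\alpha)$. Since $\omega$ is Dini, dominated convergence gives $\|g_h-g_{h'}\|_*\to0$ as $h,h'\to0$, uniformly in $y$. At $x=p$ the quotients $\nabla_hw_j$ converge because $\varphi_p=\Id$. By Proposition~\ref{twist}(2) they converge uniformly in $(x,y)$. So $w_{j+1}$ exists and is continuous.

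If $j+1<m$, then $\|R_{j+1}\|_\alpha\le C$, and the same proposition bounds $\|w_{j+1}\|_\alpha$. By induction, $\varphi$ is continuous into $\Diff^m(N)$.

\emph{Step 4: the last modulus of continuity.} Fix $y,y'$ with $|y-y'|=\delta$ small, and write $\Delta g=g(\cdot,y')-g(\cdot,y)$. From \eqref{faa},
\begin{equation}\label{diff}
(\Delta w_j)\circ f=A(\cdot,y)\,\Delta w_j+(\Delta A)\,w_j(\cdot,y')+\Delta R_j .
\end{equation}
If $m=1$, the inhomogeneous term for $j=1$ is $O(\delta^\beta)$ and has $\Omega(t)\le Ct^{\alpha\beta}$. Then \eqref{star} and Proposition~\ref{twist}(2) give $|\Delta w_1|\le C\omega^*(\delta)$.

If $m\ge2$, we use \eqref{reduce}: the function $\xi=Pw_m$ solves $\xi\circ f-\xi=g$ with $g=(P\circ f)R_m$. The functions $P,w_1,\dots,w_{m-1}$ are Lipschitz in $y$ and bounded in $\|\cdot\|_\alpha$. Hence $|\Delta g|\le C\omega(\delta)$ and $\Omega_{\Delta g}(t)\le C\omega(t^\alpha)$. By \eqref{star} and Proposition~\ref{comm}, $|\Delta\xi|\le C\omega^*(\delta)$. Since $w_m\circ f=(Q\circ f)\xi+R_m$, the same bound holds for $\Delta w_m$.
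\end{proof}

\subsection{Dependence on the base point}

As in \cite{NT98}, derivatives along $M$ come from Journ\'e's theorem. What we need in addition is an exact count of their cost in derivatives along $N$.

\begin{theorem}\label{mixed}
Let $f$ be Anosov and $\eta\in C^s(M,\Diff^r(N))$, with $s>0$ and $r>1$ real. Put $\alpha=\min(s,1)$. Then any solution belongs to $C^a(M,\Diff^b(N))$ whenever
\[
0<a\le s,\qquad 1\le b\le r-a/\alpha,\qquad a\notin\{2,3,\dots\}.
\]
In particular, if $\eta$ is $C^\infty$ on $M\times N$, then so is $\varphi$.
\end{theorem}

\begin{proof}
Theorem~\ref{fibre} applies with $m=\lceil r\rceil-1\ge\lfloor b\rfloor$, and we keep the notation of its proof. For functions $G$ on $M\times\R^\nu$ and $v:M\to\R^\nu$ we have
\begin{equation}\label{comp}
\|G(\cdot,v(\cdot))\|_a\le C\|G\|_{C^s(M,C^{a/\alpha})},
\end{equation}
where $C$ depends on a bound for $\|v\|_{\max(a,\alpha)}$. For $a\le\alpha$ this follows by varying the two arguments of $G$ separately. Otherwise $\alpha=1<a$, and we are composing maps of class $C^a$.

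We first show that
\begin{equation}\label{uQ}
\|u\|_{\max(a,\alpha)}+\|Q\|_a\le C
\end{equation}
for all admissible $a\le s$ with $1+a/\alpha\le r$. For $a\le1$, the bound on $u$ is \eqref{holder}. Then \eqref{comp} bounds $\|A\|_a$, and Proposition~\ref{twist}(1) bounds $\|Q\|_a$. For $a>1$ we may assume, by induction on $\lceil a\rceil$, that \eqref{uQ} holds for the exponents $1$ and $a-1$. Proposition~\ref{twist}(3) with $G(x,w)=E_x(w)$ bounds $\|u\|_a$. Then \eqref{comp} bounds $\|A\|_a$. Finally Proposition~\ref{twist}(3) with $G(x,w)=A(x)w$, applied to the columns of $Q$, bounds $\|Q\|_a$.

Write $b=j+\gamma$ with $j$ an integer and $0\le\gamma<1$. By \eqref{comp}, $\|D^iE_x(u)\|_a\le C$ for $i\le j$. Using \eqref{faa} and Proposition~\ref{twist}(2), we get successively $\|w_i\|_a\le C$ for $i=1,\dots,j$.

Suppose that $\gamma>0$, and let $\Delta$ and $\delta$ be as in Step 4 above. Integrating in $y$ gives $\|\Delta u\|_a\le C\delta$ and $\|\Delta w_i\|_a\le C\delta$ for $i<j$. For $i\le j$, the function $G=D^iE$ belongs to $C^s(M,C^{a/\alpha+\gamma})$. Its mollification $G_\delta$ at scale $\delta$ in the variable of $\R^\nu$ satisfies
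\[
\|G-G_\delta\|_{C^s(M,C^{a/\alpha})}\le C\delta^\gamma,\qquad
\|DG_\delta\|_{C^s(M,C^{a/\alpha})}\le C\delta^{\gamma-1}.
\]
We apply \eqref{comp} to the terms of
\[
\Delta\bigl[G(\cdot,u)\bigr]=\Delta\bigl[(G-G_\delta)(\cdot,u)\bigr]
+\int_0^1DG_\delta(\cdot,u+t\Delta u)\,\Delta u\,dt
\]
and find $\|\Delta[G(\cdot,u)]\|_a\le C\delta^\gamma$. Thus the inhomogeneous term of \eqref{diff} is $O(\delta^\gamma)$ in $\|\cdot\|_a$. Proposition~\ref{twist}(2) gives $\|\Delta w_j\|_a\le C\delta^\gamma$.

All the derivatives and H\"older quotients that make up the $C^b$ norm of $\varphi_x$ are now bounded in $C^a(M)$, uniformly in $y$ and $y'$. By Taylor's formula in $x$, this means that $\varphi\in C^a(M,C^b)$.
\end{proof}

\begin{remark}
Take $a=s$, where $s\le1$ or $s$ is not an integer. If $r-\max(1,s)\ge1$, then $\varphi\in C^s(M,\Diff^{r-\max(1,s)}(N))$. This is the correct form of the conclusion of \cite[Theorem 6]{LW11}.
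\end{remark}

\subsection{Analytic cocycles}

Here $N$ is real analytic and analytically embedded. A family of maps is \emph{uniformly analytic} if its members extend holomorphically, with a common bound, to a complex neighborhood of fixed size.

\begin{theorem}\label{analytic}
Let $\varphi$ be a solution of \eqref{coh}.
\begin{enumerate}
\item Let $f$ be as in Theorem~\ref{fibre}. Suppose that the diffeomorphisms $\eta_x$ are uniformly analytic, and that their extensions are $\alpha$-H\"older in $x$ for the supremum norm. Then the $\varphi_x^{\pm1}$ are uniformly analytic.
\item If $f$ is an analytic Anosov diffeomorphism and $\eta$ is analytic on $M\times N$, then $\varphi$ is analytic on $M\times N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use majorants, as Navas and Ponce \cite{NP} did for germs. By Theorem~\ref{fibre}, each $\varphi_x$ is $C^\infty$. In an analytic chart fix $y$ and a unit vector $e$. Put $c_n=\partial_e^nu/n!$ and $G_i=D^iE_x(u)/i!$. Cauchy's estimates and \eqref{holder} give $\|G_i\|_\alpha\le K^i$ and $|c_n(p)|\le K^n$ for $i,n\ge1$, with $K$ independent of $y$ and $e$. Comparing Taylor coefficients in \eqref{coh},
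\[
c_n\circ f=Ac_n+\sum_{i\ge2}\ \sum_{\substack{n_1+\dots+n_i=n\\ n_l\ge1}}G_i[c_{n_1},\dots,c_{n_i}] .
\]
By Proposition~\ref{twist}(2) and induction, $\|c_n\|_\alpha$ is at most the $n$-th coefficient of the power series $Z(t)$ defined by
\[
Z=C\Bigl(\frac{Kt}{1-Kt}+\frac{K^2Z^2}{1-KZ}\Bigr),\qquad Z(0)=0 .
\]
This series converges near $0$ by the implicit function theorem. So $|c_n|\le C_1^n$ uniformly in $x$, $y$ and $e$, and the $\varphi_x$ are uniformly analytic. Since $D\varphi_x^{-1}$ is bounded, so are their inverses.

(2) The local stable manifolds have uniformly analytic parametrizations $\gamma(t)$, with $\gamma(0)=x$. We use twice the following elementary fact. If uniformly analytic local maps fix the origin, and the products of their linear parts decay uniformly exponentially, then their compositions are holomorphic and decay exponentially on a fixed complex ball. In particular, there is $\lambda_1<1$ such that $x_n(t)=f^n(\gamma(t))$ is holomorphic on a fixed ball and stays within $C\lambda_1^n|t|$ of $x_n=f^nx$.

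By (1), the maps
\[
S_n=\varphi_{x_n}^{-1}\circ\eta_{x_n(t)}^{-1}\circ\varphi_{x_{n+1}}
\]
are holomorphic for small $t$ on a fixed complex neighborhood of $N$. There they differ from the identity by $O(\lambda_1^n|t|)$. So the compositions $\varphi_x\circ S_0\circ\dots\circ S_n$ are defined and uniformly bounded on a smaller fixed neighborhood of $\{0\}\times N$. For real $t$ they equal $\varphi_{\gamma(t)}\circ\varphi_{x_{n+1}(t)}^{-1}\circ\varphi_{x_{n+1}}$ on $N$, which tends to $\varphi_{\gamma(t)}$. By Vitali's theorem, $u$ is uniformly analytic along the leaves of $W^s\times N$. The same holds for $W^u\times N$.

The passage from leafwise to joint analyticity for Anosov foliations is due to de la Llave \cite{L97}. We include an argument that allows for the factor $N$. Near a point of $M$, take analytic coordinates $(t,z)$ in which the stable plaques are graphs $t\mapsto(t,\gamma_z(t))$ with $\gamma_z(0)=z$, and the unstable plaques are graphs over $z$. By absolute continuity, Lebesgue measure takes the form $J(t,z)\,dt\,dz$ in this parametrization. Up to analytic factors coming from an analytic Riemannian metric, $J$ is the Jacobian of the stable holonomy \cite[Ch.~III]{M}, namely
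\[
\prod_{n\ge0}\frac{\Jac\bigl(Df|V_n(0)\bigr)}{\Jac\bigl(Df|V_n(t)\bigr)} .
\]
Here $V_n(t)$ is the image under $Df^n$ of the plane $\{dt=0\}$ at $(t,\gamma_z(t))$. Consider the map $(x,V)\mapsto(fx,Df\,V)$ over stable plaques. Along the orbit $V_n(0)$ its linear part is block triangular, and both diagonal blocks contract exponentially. By the fact above, $V_n(t)$ is holomorphic on a fixed ball and exponentially close to $V_n(0)$. Hence $J$ is uniformly analytic in $t$.

Let $X$ denote coordinates on $M\times N$ near a point $X_0$, and let $\psi$ be a cutoff equal to $1$ near $X_0$. By the Bros--Iagolnitzer criterion \cite{Sj}, $u$ is analytic near $X_0$ if, for some $c>0$,
\begin{equation}\label{fbi}
\int e^{-i\xi\cdot X-|\xi|(X-X_1)^2}\psi(X)\,u(X)\,dX=O(e^{-c|\xi|})
\end{equation}
uniformly for $X_1$ near $X_0$. It suffices to check this in a conic neighborhood of each $\xi_0\ne0$.

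The covector $\xi_0$ does not vanish on both leaves through $X_0$. Say it is positive on the vector tangent to $W^s\times N$ that corresponds to a direction $e$ in the variables $(t,y)$. Integrate first along the plaques. On those passing near $X_0$, shift the contour to $(t,y)-i\eps\psi_1(t,y)e$. Here $\psi_1\ge0$ is a cutoff with small support, equal to $1$ near the parameters of $X_0$, so that $\psi=1$ wherever the contour moves. For small $\eps>0$ the real part of the exponent becomes at most
\[
-|\xi|\bigl(|X-X_1|^2+c'\eps\psi_1\bigr),\qquad c'>0,
\]
where $X$ is the point before the shift. The quantity in parentheses is bounded below by a positive constant. On the remaining plaques $|X-X_1|$ is itself bounded below. This proves \eqref{fbi}.
\end{proof}

\section{Optimality of the regularity}

In this section $f$ is any Anosov diffeomorphism. We write $\eta^{-1}$ for the family $x\mapsto\eta_x^{-1}$.

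\subsection{Functions along a homoclinic orbit}\label{base}

An attractor of $f$ is an infinite basic set. So there is a periodic point $q$, of minimal period $\ell\ge5$, with a homoclinic point $x_*\in W^s(q)\cap W^u(q)$, $x_*\ne q$. We take $p=f^2q$.

Choose a neighborhood $U$ of $q$ such that the closures of $f^jU$, $|j|\le2$, are pairwise disjoint and miss $x_*$. Let $\chi_0:M\to[0,1]$ be smooth, supported in $U$, and equal to $1$ on a neighborhood $U'$ of $q$. Put
\[
\chi=\chi_0+\chi_0\circ f^{-1},\qquad c=\chi\circ f-\chi=\chi_0\circ f-\chi_0\circ f^{-1}.
\]

Let $d_0=\inf_{j\ne0}d(x_*,f^jx_*)>0$, and let $\Lambda>1$ be a Lipschitz constant for $f^{\pm1}$. For $i\ge1$ put $k_i=(i+i_0)\ell$, and let $B_i$ be the closed ball of radius $\frac13d_0\Lambda^{-2k_i}$ about $x_*$. These balls miss the orbit of $q$ and the rest of the orbit of $x_*$. For $i_0$ large, all the sets $f^{\pm k_i}B_i$ lie in $U'$. They are pairwise disjoint, because $f^{\pm k_i}B_i$ is within $\frac13d_0\Lambda^{-k_i}$ of $f^{\pm k_i}x_*$, while $d(f^kx_*,f^{k'}x_*)\ge d_0\Lambda^{-\min(|k|,|k'|)}$ for $k\ne k'$.

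Given real functions $h_i$ supported in $B_i$, define
\begin{gather*}
H^-=\sum_ih_i\circ f^{k_i},\qquad H^+=\sum_ih_i\circ f^{-k_i},\\
\sigma=H^-\circ f+H^-+H^+\circ f^{-1}+H^+\circ f^{-2},\\
\tau=\sigma\circ f-\sigma=H^-\circ f^2-H^-+H^+-H^+\circ f^{-2}.
\end{gather*}
The support of $c$ lies in $f^{-1}U\cup fU$, and that of $\tau$ lies in $f^{-2}U\cup U\cup f^2U$. In particular they are disjoint.

\subsection{Examples on the torus}

\begin{theorem}\label{sharp}
Let $f$ be Anosov, $N=\T^2$ and $0<s<\infty$.
\begin{enumerate}
\item For every integer $m\ge1$ and every modulus $\omega$, there is $\eta$ with $\eta^{\pm1}\in C^s(M,C^{m,\omega})$ which has a solution $\varphi$ with the following property. If $\omega$ is not Dini, then $\varphi_{x_*}$ is not $C^m$. If $\omega$ is Dini, then the modulus of continuity of $D^m\varphi_{x_*}$ is at least $C^{-1}\omega^*(\delta)$ for all small $\delta$.
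\item For every $r>1$, there is $\eta$ with $\eta^{\pm1}\in C^s(M,\Diff^r(N))$ which has a solution lying in no space $C^a(M,C^b)$ with $a,b>0$ and $b>r-a/\min(s,1)$.
\end{enumerate}
\end{theorem}

The restriction $a\le s$ in Theorem~\ref{mixed} is already needed for cocycles of translations.

\begin{proof}
Let $F\in C^1(\T)$ and suppose that $\sum_ik_i\sup|h_i|<\infty$. Define
\[
\eta_x(y,z)=\bigl(y+\tau(x),\ z+c(x)F(y)\bigr).
\]
Since $c\tau=0$, the inverse is obtained by changing the signs of $c$ and $\tau$. Put $g_i(x,y)=F(y+h_i(x))-F(y)$.

On $f^{-1}U$ we have $\sigma=H^-\circ f$, and $c=1$ where this is nonzero. On $fU$ we have $\sigma=H^+\circ f^{-1}$, and $c=-1$ where this is nonzero. The terms of $H^\pm$ have disjoint supports, so
\[
c(x)F(y+\sigma(x))=c(x)F(y)+\sum_i\bigl(g_i(f^{k_i+1}x,y)-g_i(f^{-k_i-1}x,y)\bigr).
\]
The right side equals $v(fx,y)-v(x,y)$, where
\[
v(x,y)=\chi(x)F(y)+\sum_i\sum_{j=-k_i-1}^{k_i}g_i(f^jx,y).
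\]
This series converges uniformly. Hence $\varphi_x(y,z)=(y+\sigma(x),z+v(x,y))$ is a continuous family of homeomorphisms satisfying \eqref{coh}. Moreover $\varphi_p=\Id$ and
\begin{equation}\label{vstar}
v(x_*,y)=\sum_i\bigl(F(y+t_i)-F(y)\bigr),\qquad t_i=h_i(x_*).
\end{equation}

(1) Choose $F\in C^{m,\omega}(\T)$ with $F^{(m)}(y)=\omega(y_+)$ for $|y|\le1/4$, where $y_+=\max(y,0)$. Let $h_i$ be $t_i$ times a standard bump function rescaled to $B_i$. The $C^s$ norm of $h_i\circ f^{\pm k_i}$ is at most $t_iK^i$ for some $K=K(s)$. Take $t_i=\mu^i$ with $0<\mu<\min(1/K,1/8)$. Then $\tau\in C^s(M)$, and $\eta^{\pm1}$ has the required regularity.

Differentiating \eqref{vstar} $m$ times term by term near $0$ gives
\[
S(y)=\sum_i\bigl(\omega((y+t_i)_+)-\omega(y_+)\bigr).
\]
This is legitimate for $y<0$, where the sum is locally finite. If $\omega$ is not Dini, then $S(y)\to\sum_i\omega(\mu^i)=\infty$ as $y\uparrow0$, so $\varphi_{x_*}\notin C^m$.

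If $\omega$ is Dini, the series converges uniformly, and
\[
2S(0)-S(\delta)-S(-\delta)
=\sum_i\bigl(\omega(\delta)+2\omega(t_i)-\omega(t_i+\delta)-\omega((t_i-\delta)_+)\bigr).
\]
For $t_i\ge\delta$ the $i$-th term is at least $\omega(\delta)$, by concavity. For $t_i<\delta$ it is at least $\omega(t_i)$, by subadditivity. By \eqref{sum} the total is at least $C^{-1}\omega^*(\delta)$.

(2) Choose $F\in C^r(\T)$ which, near $0$, vanishes for $y\le0$ and equals $y^r/\log(1/y)$ for $y>0$. Let $\alpha=\min(s,1)$, and let $x_1$ be the first coordinate of a chart centered at $x_*$. Take $h_1\in C^s(M)$ equal to $-\operatorname{sgn}(x_1)|x_1|^\alpha$ near $x_*$, and $h_i=0$ for $i\ge2$. For $x$ near $x_*$ we have $v(x,y)=F(y+h_1(x))-F(y)$.

At the point $(x_*,\delta)$, apply to $v$ a finite difference of order greater than $a$ in $x_1$, with step $\delta^{1/\alpha}$, and one of order greater than $b$ in $y$, with step $-\delta$. The term $F(y)$ cancels. Among the values of $F(y+h_1(x))$ on the grid, only $F(\delta)$ is nonzero. So $\varphi\in C^a(M,C^b)$ implies $F(\delta)\le C\delta^{a/\alpha+b}$ for small $\delta$, which forces $a/\alpha+b\le r$.
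\end{proof}

\subsection{Examples on an arbitrary manifold}

The last examples show that a loss occurs for every $N$, even when both the data and the solution are infinitely differentiable in the base point.

\begin{theorem}\label{counter}
Let $f$ be Anosov, let $N$ be any closed manifold of positive dimension, and let $r\ge1$ be real. There is $\eta$ with $\eta^{\pm1}\in C^\infty(M,\Diff^r(N))$ which has a solution $\varphi$, normalized at a periodic point, such that
\[
\varphi^{\pm1}\in C^\infty(M,C^b)\quad\text{for all }b<r,
\qquad\text{but}\quad \varphi_x\notin C^r\ \text{ for some }x.
\]
If $f$ is transitive, the set of such $x$ can be made residual.
\end{theorem}

\begin{proof}
We work in one chart of $N$. Fix a ball $Y$ in it, an integer $k\ge1$, $0\le b<r$ and $\rho>0$. We first construct $\eta$ and a solution $\varphi$, both smooth on $M\times N$ and equal to the identity outside $Y$, with
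\begin{equation}\label{block}
\begin{gathered}
\|\eta^{\pm1}-\Id\|_{C^k(M,C^r)}<\rho,\qquad
\|\varphi^{\pm1}-\Id\|_{C^k(M,C^b)}<\rho,\\
\|\varphi_{x_*}-\Id\|_{C^r(Y)}>1/\rho .
\end{gathered}
\end{equation}

Put the origin at the center of $Y$. Let $T^t$ be the flow of a smooth vector field supported in $Y$ and equal to $\partial/\partial y_1$ near $0$. Let $V$ be a smooth vector field supported in the unit ball, with $V(y)=-y$ near $0$. Let $\theta^t$ be the flow of $\eps\delta^rV(y/\delta)$, and $\theta=\theta^1$. We will choose $\eps\in(0,1)$ first, then an integer $n$, and finally a small $\delta>0$.

Put $L=k_n+3$. Take a closed ball $B\subset B_n$ about $x_*$ such that the sets $f^jB$, $|j|\le L$, are pairwise disjoint. Let $h$ be smooth and supported in the interior of $B$, with $h(x_*)=1$. In Section~\ref{base} take $h_1=\dots=h_n=3\delta h$ and $h_i=0$ for $i>n$. Define
\[
\eta_x=\theta^{c(x)}\circ T^{\tau(x)},\qquad
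\tilde\eta_x=\theta^{-\chi(fx)}\circ\eta_x\circ\theta^{\chi(x)}
=\theta^{-\chi(x)}\circ T^{\tau(x)}\circ\theta^{\chi(x)} .
\]
Outside the tower $\bigcup_{|j|\le L}f^jB$ we have $\tilde\eta=\Id$. For $x\in B$ and $t=3\delta h(x)$, the only nontrivial values in the tower are, for $1\le i\le n$,
\[
\begin{array}{c|cccc}
j&-k_i-2&-k_i&k_i&k_i+2\\ \hline
\tilde\eta_{f^jx}&T^t&\theta^{-1}T^{-t}\theta&\theta^{-1}T^t\theta&T^{-t}
\end{array}
\]
With $K_t=\theta^{-1}T^{-t}\theta T^t$, the negative times contribute $K_t^n$ and the positive times contribute $K_t^{-n}$. The product through the tower is therefore the identity.

Set $\tilde\varphi_{f^jx}=\tilde\eta_{f^{j-1}x}\circ\dots\circ\tilde\eta_{f^{-L}x}$ for $x\in B$ and $|j|\le L$, and $\tilde\varphi=\Id$ outside the tower. This is a smooth solution for $\tilde\eta$. Hence $\varphi_x=\theta^{\chi(x)}\circ\tilde\varphi_x$ is a smooth solution for $\eta$, with $\varphi_p=\Id$ and $\varphi_{x_*}=K_{3\delta}^n$. We now check \eqref{block}.

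\emph{The data.} If $\Theta$ is the flow of $V$, then $\theta^t(y)=\delta\,\Theta^{t\eps\delta^{r-1}}(y/\delta)$. For $|t|\le1$, the map $\theta^t-\Id$ and each of its $t$-derivatives are therefore $O(\eps)$ in $C^r$, uniformly in $\delta$. As $c$ and $\tau$ have disjoint supports,
\[
\|\eta^{\pm1}-\Id\|_{C^k(M,C^r)}\le C\eps+C_n\delta ,
\]
with $C$ independent of $n$ and $\delta$.

\emph{The solution in $C^b$.} Locally in $x$, the map $\varphi_x^{\pm1}$ is a word in factors $\theta^{e(x)}$ and $T^{\delta e(x)}$. The length of the word and the smooth functions $e$ do not depend on $\delta$. Write it as $T^{\delta e_0(x)}\circ\Pi_x$, where $\Pi_x$ is a product of conjugates $T^{-\delta e(x)}\theta^{e'(x)}T^{\delta e(x)}$. For small $\delta$, the map $\Pi_x$ is supported in $\{|y|\le C_n\delta\}$, where $T$ acts by translations. Thus $\delta^{-1}\Pi_x(\delta y)-y$ is $O(\delta^{r-1})$ together with each of its derivatives in $(x,y)$. Scaling back,
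\[
\|\varphi^{\pm1}-\Id\|_{C^k(M,C^b)}\le C_n(\delta+\delta^{r-b}).
\]

\emph{The solution in $C^r$.} The map $T^{-3\delta}\theta T^{3\delta}$ is the identity on $\{|y|<2\delta\}$. So $\varphi_{x_*}=\theta^{-n}$ on that ball. The matrix $D\varphi_{x_*}-I$ vanishes for $\delta<|y|<2\delta$, and equals $(e^{n\eps\delta^{r-1}}-1)I$ at $0$. Taylor's formula at a point of that annulus gives
\[
n\eps\delta^{r-1}\le C\,\|\varphi_{x_*}-\Id\|_{C^r(Y)}\,\delta^{r-1},
\]
with $C$ depending only on $r$ and $\dim N$. Taking $\eps$ small, then $n$ large, then $\delta$ small, we obtain \eqref{block}.

Now take balls $Y_j$, $j\ge1$, with disjoint closures in a compact part of the chart. Let $\eta^{(j)}$, $\varphi^{(j)}$ satisfy \eqref{block} in $Y_j$ with $k=j$, $b=r-1/j$ and $\rho=2^{-j}$. Define
\[
\eta=\Id+\sum_j(\eta^{(j)}-\Id),\qquad \varphi=\Id+\sum_j(\varphi^{(j)}-\Id).
\]
The first series converges in every $C^k(M,C^r)$ and the second in every $C^k(M,C^b)$ with $b<r$. The same is true of the corresponding series for the inverses. The supports are disjoint, so \eqref{coh} holds, and $\varphi_p=\Id$. Since $\|\varphi_{x_*}-\Id\|_{C^r(Y_j)}>2^j$ for all $j$, the map $\varphi_{x_*}$ is not $C^r$.

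If $f$ is transitive, the homoclinic points of $q$ are dense. Let $x_*$ and $U$ vary with $j$, so that each point of a countable dense set of homoclinic points is used infinitely often. The sets $\{x:\|\varphi^{(j)}_x-\Id\|_{C^r(Y_j)}>2^j\}$ are open. The points lying in infinitely many of them form a dense $G_\delta$, on which $\varphi_x\notin C^r$.
\end{proof}

\begin{remark}
Continuous solutions are unique up to composition on the right with a fixed homeomorphism. So the cocycles of Theorem~\ref{counter} have no continuous solution with values in $\Diff^r(N)$, whatever the normalization, although all their periodic orbit obstructions vanish. On each $Y_j$, nearby values of $\eta$ lie in a single one-parameter group. The estimates above therefore also make $\eta$ Lipschitz for the right invariant distance used in \cite{AKL}.
\end{remark}

\end{document}
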